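\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\im}{{\rm Im}\,}
\numberwithin{equation}{section}

\begin{document}
\title{Exact Long-Time Dynamics of Quantum Rotors\\ under a Bias Voltage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time dynamics of large-$M$ quantum rotors quenched in contact with two biased leads, keeping inertia, retarded friction and the full quantum noise. Earlier treatments assumed that the Lagrange multiplier converges or replaced the evolution by an overdamped one. We prove convergence at every temperature, voltage, friction and strength of quantum fluctuations, for smooth Ohmic reservoirs whose distribution function does not increase with frequency. Gaussian and flat bands have this property at any bias. The proof uses the fact that a parametric modulation cannot extract unlimited work from such reservoirs, even out of equilibrium. We then obtain the correlation function, uniformly in the time difference, and the linear response. This establishes super-universal coarsening in the whole ordered phase, for the spin glass and for ferromagnets in dimension $d>2$, and gives the Edwards-Anderson parameter $q_{\rm EA}$ as a single integral. Finally, we show that the zero-temperature linear conductance is the bare one multiplied by $q_{\rm EA}$. Contrary to an earlier conclusion, the current detects the coarsening phase.
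\end{abstract}

\tableofcontents

\section{Introduction}

A macroscopic system quenched into an ordered phase relaxes through the growth of correlated regions~\cite{Bray}. For classical overdamped dynamics with white noise, spherical and large-$M$ models give an exact account of this process~\cite{CD,GL}. The spherical constraint then reduces to a linear Volterra equation, and aging can be established rigorously~\cite{BDG}. Recent rigorous work extends the Langevin analysis to non-reciprocally coupled systems~\cite{AB}.

In an open quantum system this reduction is lost, because the dynamics have inertia, the friction is retarded and the noise is colored. The usual approach is to assume that one-time quantities converge and that two-time functions split into stationary and aging parts~\cite{CL}. Rokni and Chandra treated the quantum $p=2$ spherical model with an equilibrium bath in this way~\cite{RC}. Later studies of open $O(N)$ models derived scaling solutions near a quantum critical point~\cite{GOS} and a late-time kinetic theory with white noise~\cite{LBD}. Wald, Henkel and Gambassi solved the constraint with zero-temperature quantum noise, in the overdamped limit with instantaneous friction and no drive~\cite{WHG}. They stressed that classical scaling cannot be taken for granted at zero temperature.

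The driven problem was formulated by Aron, Biroli and Cugliandolo~\cite{ABC}, who coupled disordered rotors to two leads at different chemical potentials. They located a critical surface in the space of temperature $T$, voltage $V$ and quantum fluctuations $\Gamma$. They argued that below it the aging correlation is the classical one times a prefactor $q_{\rm EA}$. Their argument drops the inertia and replaces the bath kernels by their low-frequency limits. These steps, and the convergence of the Lagrange multiplier, were checked numerically. The prefactor was known only on the planes $V=0$ and $\Gamma=0$. Convergence is a real issue here: a biased junction is a source of energy, and the multiplier modulates the frequency of every mode, so one has to exclude self-sustained parametric oscillations.

In this paper we obtain the long-time behavior of the full equations of Ref.~\cite{ABC}, with no ansatz and no small parameter, for the class of reservoirs defined in Sect.~\ref{sec:res}. We prove that the multiplier converges, that the system either reaches a unique quantum non-equilibrium steady state (QNESS) or coarsens, and that coarsening always has the classical scaling form. We compute $q_{\rm EA}$ everywhere and correct the asymptotic current. To our knowledge, convergence and scaling had not been proved for these equations even at $V=0$.

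Three ingredients are borrowed. One is passivity~\cite{PW}, in its version for Gaussian operations~\cite{BFH}. Another is the strategy, used for nonlinear waves~\cite{KK}, of restricting the spectrum of limit trajectories through the finiteness of the radiated energy. The third is the construction of special solutions of equations with small delay~\cite{Driver}.

\section{The model}

\subsection{System of quantum rotors}

We consider $N$ unit rotors with $M$ components and Hamiltonian
\begin{equation}
H_S=\frac{\Gamma}{2M}\sum_i{\bf L}_i^2-M\sum_{i<j}{\cal J}_{ij}\,{\bf n}_i\cdot{\bf n}_j\;,
\end{equation}
in the limit $N,M\to\infty$, and set $m=1/\Gamma$ with $\Gamma>0$. We write the eigenvalues of $\cal J$ as $J_{\max}-\lambda$. Their density $\rho(\lambda)$ is supported in a bounded interval $[0,\Lambda]$, and
\begin{equation}
\rho(\lambda)\simeq\rho_0\,\lambda^{d/2-1}\quad(\lambda\to0)\;,\qquad \rho_0>0\;,\quad d>2\;.
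\end{equation}
An overline denotes the average over $\rho$, and $\simeq$ means that the ratio of the two sides tends to one. The spin glass of Ref.~\cite{ABC} has $J_{\max}=2J$, $\rho=\sqrt{\lambda(4J-\lambda)}/2\pi J^2$ and $d=3$. The nearest-neighbor ferromagnet in $d$ dimensions has $\lambda\simeq Jk^2$ at small wave vector.

\subsection{Reservoirs of electrons}\label{sec:res}

Each rotor modulates the hopping, of amplitude $\hbar\omega_c$, between a left and a right lead. The leads have density of states $\nu(\epsilon)$ and Fermi functions $f_{L,R}$ at temperature $T\ge0$, with $\mu_R-\mu_L=eV$. To second order in $\omega_c$ they enter through retarded and Keldysh self-energies~\cite{ABC}, which can be written as
\begin{align}
\sigma(\omega)&\equiv\im\Sigma_B^R(\omega)=W(\omega)-W(-\omega)\;,\nonumber\\
S(\omega)&\equiv\Sigma_B^K(\omega)=\hbar\,[W(\omega)+W(-\omega)]\;.
\end{align}
Here $W=W_{RL}+W_{LR}$, with
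\begin{equation}\label{eq:W}
W_{RL}(\omega)=\pi(\hbar\omega_c)^2\int\rmd\epsilon\;\nu(\epsilon_-)\nu(\epsilon_+)\,f_R(\epsilon_-)\,[1-f_L(\epsilon_+)]\;,
\qquad\epsilon_\pm=\epsilon\pm\frac{\hbar\omega}{2}\;,
\end{equation}
and $W_{LR}$ is obtained by exchanging the leads. Fourier transforms are defined with $\int\rmd\tau\,\rme^{\rmi\omega\tau}$. The retarded kernel in real time is $\Sigma(\tau)=\frac2\pi\int_0^\infty\rmd\omega\,\sigma(\omega)\sin\omega\tau$ for $\tau>0$, and we set $\Sigma_0=\int_0^\infty\rmd\tau\,\Sigma(\tau)$.

We use only three properties of the bath.
\begin{itemize}
\item[(A1)] $\Sigma(\tau)$ decays exponentially, $\sigma(\omega)>0$ for $\omega>0$, and $\eta\equiv\sigma'(0)>0$.
\item[(A2)] $S$ is continuous and bounded, and $\int\rmd\omega\,\omega^2S<\infty$.
\item[(A3)] The distribution function $F=S/\sigma$ is non-increasing on $(0,\infty)$ and tends to $\hbar$.
\end{itemize}
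The noise may have power-law tails in time, as it does at $T=0$, and no fluctuation-dissipation theorem (FDT) is required.

Two examples satisfy these conditions for all $T$, $V$ and $\omega_c\neq0$. The \emph{Gaussian band} has $\nu\propto\rme^{-\epsilon^2/2\epsilon_F^2}$, so that
\begin{equation}\label{eq:chi}
\nu(\epsilon_-)\nu(\epsilon_+)=\chi(\omega)\,\nu(\epsilon)^2\;,\qquad\chi(\omega)=\rme^{-(\hbar\omega/2\epsilon_F)^2}\;.
\end{equation}
The \emph{flat band} is defined by using the right-hand side of eq.~(\ref{eq:chi}) with constant $\nu$. Its kernels are the wide-band kernels of Ref.~\cite{ABC} times the cut-off $\chi$.

In both cases eq.~(\ref{eq:W}) shows that $W/\chi$ is non-decreasing, vanishes at $-\infty$ and grows at most linearly. This gives (A2). It also shows that $W(-\omega)/W(\omega)$ decreases to zero, which is (A3). To check (A1), write $\sigma(\omega)=Y(\omega)-Y(-\omega)$ with
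\begin{equation}\label{eq:Y}
Y(\omega)\equiv W_{RL}(\omega)-W_{LR}(-\omega)=\pi(\hbar\omega_c)^2\chi(\omega)\int\rmd\epsilon\;\nu(\epsilon)^2\,[f_R(\epsilon_-)-f_L(\epsilon_+)]\;.
\end{equation}
The derivative of $Y/\chi$ is a positive constant for the flat band. For the Gaussian band it is a Gaussian convolved with a finite positive measure. Hence $\sigma$ has the required sign and $\eta>0$. Moreover $Y$ is entire with Gaussian decay in horizontal strips, so its Fourier transform decays exponentially.

\section{The dynamics}

\subsection{Quench setup}

At large $M$ and $N$ the Schwinger-Keldysh action is equivalent to one Langevin equation per eigenvalue~\cite{ABC}:
\begin{equation}\label{eq:eom}
[{\cal L}+\lambda+r(t)]\,x_\lambda=\xi\;,\qquad{\cal L}x\equiv m\ddot x+\Sigma_0x-\Sigma*x\;.
\end{equation}
The convolution starts at the quench, $t=0$, and $\xi$ is a centered stationary noise with spectrum $S$. The Lagrange multiplier is $z(t)=J_{\max}+\Sigma_0+r(t)$. It is fixed by
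\begin{equation}\label{eq:constraint}
\|x(t)\|=1\;,\qquad\text{where}\quad(x,y)\equiv\overline{\langle x_\lambda y_\lambda\rangle}\;,\quad\|x\|^2\equiv(x,x)\;.
\end{equation}
Equations (\ref{eq:eom}) and (\ref{eq:constraint}) are our starting point, and we make no further approximation.

The initial state is disordered, centered and independent of the noise:
\begin{equation}
\langle x_\lambda^2\rangle=1\;,\qquad\langle x_\lambda\dot x_\lambda\rangle=0\;,\qquad m\langle\dot x_\lambda^2\rangle=T_0\qquad(t=0)\;.
\end{equation}
The initial kinetic temperature $T_0$ is finite and otherwise restricted only by the strict uncertainty relation $mT_0>\hbar^2/4$. Correlations between different modes never enter, so we may use the same noise and initial data for all $\lambda$. The letters $c,c'$ denote positive constants that may change from line to line.

\subsection{Macroscopic observables}

Let $G_\lambda(t,s)$ be the retarded Green's function of eq.~(\ref{eq:eom}). Then
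\begin{equation}\label{eq:sol}
x_\lambda(t)=m\,G_\lambda(t,0)\,\dot x(0)-m\,\partial_sG_\lambda(t,0)\,x(0)+\int_0^t\rmd s\;G_\lambda(t,s)\,\xi(s)\;.
\end{equation}
The symmetrized correlation and the linear response are
\begin{equation}
C(t,t')=(x(t),x(t'))\;,\qquad R(t,t')=\overline{G_\lambda(t,t')}\;.
\end{equation}
Since $S$ is bounded, every real function $g$ satisfies
\begin{equation}\label{eq:noise}
\Big\langle\Big(\int\rmd s\,g\,\xi\Big)^2\Big\rangle=\int\frac{\rmd\omega}{2\pi}\,S(\omega)|g(\omega)|^2\le c\int\rmd s\;g(s)^2\;.
\end{equation}

\subsection{Constant multiplier}\label{sec:const}

If $\lambda+r$ equals a constant $\mu$, the Green's function is $R_\mu(t-s)$, with
\begin{equation}
R_\mu(\omega)=\frac1{\mu+\ell(\omega)}\;,\qquad\ell(\omega)=-m\omega^2+\Sigma_0-\Sigma_B^R(\omega)\;.
\end{equation}
In the upper half-plane $\Sigma_B^R(\omega)=\frac2\pi\int_0^\infty\rmd\omega'\,\omega'\sigma(\omega')/(\omega'^2-\omega^2)$, and on the real axis $\im\ell=-\sigma$. In the closed upper half-plane, $\ell$ is therefore real only on the imaginary axis, where it increases from $0$ to $\infty$. By (A1) it continues analytically to a strip below the real axis, with $\ell\simeq-\rmi\eta\omega$ at the origin and $\ell=-m\omega^2+O(1)$ at infinity. For small $\mu$ there is thus one simple pole near $-\rmi\mu/\eta$. Shifting the contour gives the following properties.
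\begin{itemize}
\item[(P1)] For $\mu>0$, $R_\mu(\tau)$ and $\dot R_\mu(\tau)$ decay exponentially, uniformly on compact sets of $\mu$. For bounded $\mu\ge0$, $|R_\mu(\tau)|\le c\,\rme^{-c'\mu\tau}$.
\item[(P2)] $R_0(\tau)=1/\eta+k(\tau)$, where $|k|+|\dot k|\le c\,\rme^{-2\delta\tau}$ for some $\delta>0$.
\item[(P3)] For $\mu<0$, $R_\mu(\omega)$ has a pole in the upper half-plane.
\end{itemize}

The stationary variance of a mode, and its average at $r=a\ge0$, are
\begin{equation}
{\cal C}(\mu)=\int\frac{\rmd\omega}{2\pi}\,S|R_\mu|^2=\int\frac{\rmd\omega}{2\pi}\,F\,\im R_\mu\;,\qquad\Phi(a)=\overline{{\cal C}(\lambda+a)}\;.
\end{equation}
By (P1) and eq.~(\ref{eq:noise}), ${\cal C}(\mu)\le c/\mu$. Hence $\Phi$ is finite and continuous for $d>2$. It is also strictly decreasing. Indeed, $\partial_\mu R_\mu=-R_\mu^2$ and the Kramers-Kronig relation give, after symmetrization,
\begin{equation}\label{eq:mono}
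{\cal C}'(\mu)=-\frac1{2\pi^2}\iint\rmd\omega\,\rmd\omega'\;\im R_\mu(\omega)\,\im R_\mu(\omega')\,\frac{F(\omega)-F(\omega')}{\omega'-\omega}\;.
\end{equation}
Both $F$ and $\im R_\mu$ are odd and have the sign of the frequency. The integrand is positive when $\omega\omega'<0$, and it is non-negative by (A3) when $\omega\omega'>0$.

\section{The influence of the fermion baths}

\subsection{Passivity}

In this subsection $r(t)$ is any prescribed continuous function. Let $\Xi=\xi+\Sigma*x$ be the force exerted by the bath on a mode, and define
\begin{align}
Q_\lambda(t)&=\int_0^t\rmd s\;\langle x_\lambda\dot\Xi_\lambda\rangle\;,\\
P_\lambda^t(\omega,\omega')&=\int_0^t\rmd u\int_0^u\rmd s\;\rme^{\rmi\omega u+\rmi\omega's}\,G_\lambda(u,s)\;,\\
E_\lambda(t)&=\frac{\hbar}{2\pi^2}\iint_0^\infty\rmd\omega\,\rmd\omega'\;\omega\,\sigma(\omega)\sigma(\omega')\,|P_\lambda^t(\omega,\omega')|^2\;.
\end{align}
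$Q_\lambda$ is the energy given to the bath. $P^t_\lambda$ is the amplitude for creating a pair of bath excitations, and $E_\lambda$ measures the energy of these pairs. By (A3) we can choose $\omega_0>0$ with $F(\omega_0)\le2\sqrt{mT_0}$. We claim that
\begin{align}
\hbar^2\,G_\lambda(t,s)^2&\le4\,\langle x_\lambda^2(t)\rangle\langle x_\lambda^2(s)\rangle\;,\label{eq:unc}\\
E_\lambda(t)&\le Q_\lambda(t)+\frac m4\langle\dot x_\lambda^2(t)\rangle+m\omega_0^2\langle x_\lambda^2(t)\rangle\;.\label{eq:pass}
\end{align}
The first inequality is the uncertainty relation. The second replaces the second law, which the biased bath need not obey.

To prove them, we represent the bath by finitely many oscillators~\cite{CaLe}. Consider the classical Hamiltonian
\begin{equation}
H=\frac{p^2}{2m}+\frac{\lambda+r(t)+\Sigma_0}{2}\,x^2-x\,\Xi+\sum_{j=1}^n\omega_j|a_j|^2\;,\qquad\Xi=\sum_{j=1}^ng_j(a_j+a_j^*)\;,
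\end{equation}
so that $\dot a_j=-\rmi\omega_ja_j+\rmi g_jx$. The initial amplitudes are independent and centered, with $\langle a_j^2\rangle=0$ and ${\cal N}_j\equiv\langle|a_j|^2\rangle=F(\omega_j)/2$. Take $g_j^2=\sigma(\omega_j)\Delta\omega/\pi$ on a frequency grid. Eliminating the $a_j$ gives eq.~(\ref{eq:eom}) with both kernels replaced by Riemann sums, and $Q_\lambda$ is the increase of $\sum_{j\ge1}\omega_j\langle|a_j|^2\rangle$.

Describe the mode itself by $a_0=(\alpha x+\rmi p/\alpha)/\sqrt2$. At time $0$ we take $\alpha^2=\sqrt{mT_0}$, which gives $\langle a_0^2\rangle=0$ and ${\cal N}_0=\sqrt{mT_0}$. All ${\cal N}_j$ are then at least $\hbar/2$. Writing $x(t)=\sum_{j\ge0}[c_j(t)a_j(0)+{\rm c.c.}]$, we have $\langle x^2(t)\rangle\ge\hbar\sum_j|c_j(t)|^2$. On the other hand $G(t,s)$ is the Poisson bracket $\{x(s),x(t)\}$, so $|G|\le2\sum_j|c_j(t)c_j(s)|$. The Cauchy-Schwarz inequality gives eq.~(\ref{eq:unc}).

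At time $t$ we take instead $\alpha^2=2m\omega_0$, so that $\omega_0|a_0|^2=p^2/4m+m\omega_0^2x^2$. The map $a(t)={\sf A}\,a(0)+{\sf B}\,a^*(0)$ is canonical, hence ${\sf A}{\sf A}^\dagger=1+{\sf B}{\sf B}^\dagger$. Since $\sf A$ is square, also ${\sf A}^\dagger{\sf A}\ge1$. With diagonal matrices $\Omega=(\omega_j)$ and ${\cal N}=({\cal N}_j)$,
\begin{equation}\label{eq:trace}
\sum_{j\ge0}\omega_j\langle|a_j(t)|^2\rangle={\rm Tr}\,\Omega{\sf A}{\cal N}{\sf A}^\dagger+{\rm Tr}\,\Omega{\sf B}{\cal N}{\sf B}^\dagger\;.
\end{equation}
Lowering ${\cal N}_0$ to $F(\omega_0)/2$ can only decrease the right-hand side. By (A3), the ${\cal N}_j$ are then ordered oppositely to the $\omega_j$.

The matrix ${\sf A}{\cal N}{\sf A}^\dagger$ has the spectrum of ${\cal N}^{1/2}{\sf A}^\dagger{\sf A}\,{\cal N}^{1/2}\ge{\cal N}$, so its ordered eigenvalues dominate those of $\cal N$. The trace of a product of two Hermitian matrices is at least the sum of the products of their oppositely ordered eigenvalues~\cite{Bhatia}. The first trace in eq.~(\ref{eq:trace}) is therefore at least $\sum_{j\ge1}\omega_j{\cal N}_j$, the initial energy of the bath. For $j,l\ge1$ the equations of motion give $|{\sf B}_{jl}|=g_jg_l|P^t_\lambda(\omega_j,\omega_l)|$. The second trace is therefore at least the Riemann sum for $E_\lambda(t)$. This is eq.~(\ref{eq:pass}).

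Finally, refine and extend the grid so that both kernels converge uniformly on $[0,t]$. By Gronwall's lemma, $G_\lambda$ and the second moments of $x$, $\dot x$ and $\Xi$ converge. So does $Q_\lambda$, after an integration by parts. Both inequalities pass to the limit, using Fatou's lemma for $E_\lambda$.

\subsection{Bounds valid at all times}

We now impose the constraint. Differentiating it twice gives
\begin{equation}\label{eq:r}
r\,\|x\|^2=m\|\dot x\|^2+\big(x,\;\Xi-(\lambda+\Sigma_0)x\big)\;.
\end{equation}
With this $r$, eq.~(\ref{eq:eom}) is a locally Lipschitz Volterra equation in a Hilbert space. It has a unique solution, with $\|x\|=1$, as long as $\|\dot x\|$ stays bounded. Since $(x,\dot x)=0$, the multiplier does no work:
\begin{equation}
\overline{Q_\lambda(t)}+\frac m2\|\dot x\|^2+\frac12\big(x,(\lambda+\Sigma_0)x\big)-(x,\Xi)={\rm const}\;.
\end{equation}
The last two terms on the left are bounded, because $\|\Xi\|\le\|\xi\|+\int|\Sigma|$. Combining this with the average of eq.~(\ref{eq:pass}) yields
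\begin{equation}\label{eq:global}
\frac m4\|\dot x(t)\|^2+\overline{E_\lambda(t)}\le c\qquad\text{for all }t\;.
\end{equation}
The solution thus exists for all times, and $r$ is bounded by eq.~(\ref{eq:r}). Then $\|\ddot x\|$ is bounded by eq.~(\ref{eq:eom}), and $\dot\Xi=\dot\xi+\Sigma(t)x(0)+\Sigma*\dot x$ is bounded in norm by (A2). Differentiating eq.~(\ref{eq:r}) shows that $\dot r$ is bounded too.

\section{Results}

We first state the results and then prove them. Define
\begin{equation}\label{eq:q}
q\equiv1-\Phi(0)=1-\frac1\pi\int_0^\infty\rmd\omega\;F(\omega)\,\im R_c(\omega)\;,\qquad R_c(\omega)=\overline{\frac1{\lambda+\ell(\omega)}}\;.
\end{equation}
Under (A1)--(A3) the following statements hold for all values of the parameters.
\begin{enumerate}
\item The multiplier converges, $r(t)\to r_\infty$. If $q\ge0$ then $r_\infty=0$. If $q<0$ then $r_\infty>0$ is the unique root of $\Phi(r_\infty)=1$.

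\item Let $R_{\rm st}=\overline{R_{\lambda+r_\infty}}$, $C_{\rm st}(\omega)=F(\omega)\,\im R_{\rm st}(\omega)$ and $q_{\rm EA}=\max(q,0)$. Then $R(t+\tau,t)\to R_{\rm st}(\tau)$, and
\begin{equation}\label{eq:main}
\lim_{t'\to\infty}\;\sup_{t\ge t'}\;\left|\,C(t,t')-C_{\rm st}(t-t')-q_{\rm EA}\left(\frac{2\sqrt{tt'}}{t+t'}\right)^{d/2}\right|=0\;.
\end{equation}

\item If $q>0$, then as $t'$ and $t-t'$ tend to infinity at any relative rate,
\begin{equation}\label{eq:resp}
R(t,t')\simeq\frac{{\cal A}_0}{\eta}\left(\frac{t}{t'}\right)^{d/4}\left(\frac{\eta}{t-t'}\right)^{d/2}\;,\qquad{\cal A}_0=\rho_0\int_0^\infty\rmd y\;y^{d/2-1}\rme^{-y}\;.
\end{equation}
\end{enumerate}
Since $C_{\rm st}(\omega)$ is integrable, $C_{\rm st}(\tau)\to0$ at large $\tau$, so $q_{\rm EA}$ is the height of the plateau. For $d=3$ the last term of eq.~(\ref{eq:main}) is the scaling form proposed in Ref.~\cite{ABC}. None of the limits depends on $T_0$.

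\subsection{The Lagrange multiplier}

Since $r$ and $\dot r$ are bounded, every sequence $t_n\to\infty$ has a subsequence along which $r(t_n+u)$ converges locally uniformly in $u$. Equation~(\ref{eq:global}) says that only a finite energy is ever emitted in pairs. We show in Appendix~\ref{app:limit} that this forces every such limit to be a constant $r_*\ge0$.

To identify $r_*$, set $\mu=\lambda+r_*$ and rewrite eq.~(\ref{eq:eom}) as
\begin{equation}
x_\lambda=m\big[\dot R_\mu\,x(0)+R_\mu\,\dot x(0)\big]+R_\mu*\xi-R_\mu*[(r-r_*)x_\lambda]\;.
\end{equation}
Restrict the norm to the modes with $\mu\ge\varepsilon>0$. By (P1) and $\|x\|=1$, the last term at time $t_n$ has norm at most $c\int_0^{t_n}\rmd\tau\,\rme^{-c'\tau}|r(t_n-\tau)-r_*|$, which tends to zero. On these modes $x(t_n)-x^{\rm st}(t_n)\to0$, where
\begin{equation}
x^{\rm st}_\lambda(t)=\int_{-\infty}^t\rmd s\;R_{\lambda+r_*}(t-s)\,\xi(s)\;,\qquad\|x^{\rm st}\|^2=\Phi(r_*)\;.
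\end{equation}
If $r_*>0$ this covers all modes, and $\Phi(r_*)=1$. If $r_*=0$, letting $\varepsilon\to0$ gives $\Phi(0)\le1$. As $\Phi$ is strictly decreasing, only one value of $r_*$ is possible. This proves statement 1. The convergence of $R(t+\tau,t)$ follows from the continuous dependence of $G_\lambda$ on $r$ over finite time intervals.

\subsection{QNESS phase and critical manifold}

If $q\le0$, both $x$ and $x^{\rm st}$ have unit norm, and they agree asymptotically on the modes $\lambda\ge\varepsilon$. Their weights on $\lambda<\varepsilon$ then have the same limit, which vanishes with $\varepsilon$. Hence
\begin{equation}\label{eq:qness}
\|x(t)-x^{\rm st}(t)\|\to0\qquad(q\le0)\;,
\end{equation}
and eq.~(\ref{eq:main}) holds with $q_{\rm EA}=0$. The boundary $q=0$ is the critical manifold that Ref.~\cite{ABC} derived by assuming stationarity.

\subsection{Coarsening phase}

\subsubsection{Slow modes}

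Let now $q>0$, so that $r(t)\to0$. We do not need the rate of this convergence. Appendix~\ref{app:slow} constructs a positive function $h$, with $h(0)=1$, such that for all small $\lambda$ and $t\ge s\ge0$
\begin{equation}\label{eq:slow}
G_\lambda(t,s)=\frac{h(t)}{h(s)}\,\exp\Big(-\frac\lambda\eta\int_s^t\kappa_\lambda\Big)\Big[u_\lambda(t)Z_\lambda(s)+O\big(\rme^{-\delta(t-s)}\big)\Big]\;.
\end{equation}
The functions $\kappa_\lambda$, $u_\lambda$ and $\eta Z_\lambda$ are bounded. They tend to $1$ when $\lambda\to0$ and their time argument tends to infinity, and $Z_\lambda(s)$ is continuous in $\lambda$. For all $\lambda$ one has
\begin{equation}\label{eq:bound}
|G_\lambda(t,s)|\le c\,\frac{h(t)}{h(s)}\,\rme^{-c'\lambda(t-s)}\;.
\end{equation}
The function $\partial_sG_\lambda(t,0)$ obeys both formulas at $s=0$, with another amplitude $Z'_\lambda$.

Introduce ${\cal A}(t)=\overline{\rme^{-\lambda t/\eta}}\simeq{\cal A}_0(\eta/t)^{d/2}$, which lies between two constant multiples of $(1+t)^{-d/2}$. Use $\lambda t$ as integration variable and eq.~(\ref{eq:bound}) for dominated convergence. At fixed $s$ this gives
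\begin{equation}\label{eq:old}
\overline{\Big[G_\lambda(t,s)-\frac{Z_0(s)}{h(s)}\,h(t)\,\rme^{-\lambda t/\eta}\Big]^2}=o\big(h(t)^2{\cal A}(t)\big)\;.
\end{equation}

\subsubsection{Growth of the condensate}

We show that $h^2{\cal A}$ is bounded above and below. Fix $s$ large enough that $Z_0(s)\ne0$. At that time $\langle x_\lambda^2(s)\rangle$ is bounded uniformly in $\lambda$, so eq.~(\ref{eq:unc}) bounds $\overline{G_\lambda(t,s)^2}$ uniformly in $t$. By eq.~(\ref{eq:old}), $h^2{\cal A}\le c$.

For the lower bound, take $t>2\tau_0$ and split eq.~(\ref{eq:sol}) as $x=x^{\rm old}+x^{\rm mid}+x^{\rm new}$. The first part contains the initial data and the noise in $[0,\tau_0]$. The other two contain the noise in $[\tau_0,t-\tau_0]$ and in $[t-\tau_0,t]$. Since $r\to0$, (P1) and eq.~(\ref{eq:noise}) give
\begin{equation}\label{eq:new}
\limsup_{t\to\infty}\|x^{\rm new}-x^{\rm st}\|^2\le c\,\tau_0^{1-d/2}\;.
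\end{equation}
Now $\|x^{\rm st}\|=\sqrt{1-q}\le1-q/2$. For every large $\tau_0$, the constraint therefore forces $\|x^{\rm old}+x^{\rm mid}\|\ge q/3$ at late times. With eqs.~(\ref{eq:noise}) and (\ref{eq:bound}) this implies
\begin{equation}\label{eq:renewal}
h(t)^{-2}\le c\,{\cal A}(t)+c\int_0^{t-\tau_0}\rmd s\;{\cal A}(t-s)\,h(s)^{-2}\;,
\end{equation}
where $c$ does not depend on $\tau_0$. This inequality replaces the Volterra equation of the classical problem. Splitting at $t/2$ shows that
\begin{equation}\label{eq:conv}
\int_{\tau_0}^{t-\tau_0}\rmd s\;{\cal A}(t-s){\cal A}(s)\le c\,\tau_0^{1-d/2}{\cal A}(t)\;.
\end{equation}
Let $U(t)$ be the maximum of $1/(h^2{\cal A})$ on $[0,t]$. The range $s<\tau_0$ in eq.~(\ref{eq:renewal}) contributes at most $c(\tau_0){\cal A}(t)$, so $U(t)\le c(\tau_0)+c\,\tau_0^{1-d/2}U(t)$. For $d>2$ we can make the last coefficient smaller than $1$. Thus $U$ is bounded, and
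\begin{equation}\label{eq:two}
c'\le h(t)^2{\cal A}(t)\le c\;.
\end{equation}

\subsubsection{Two-time correlation}

Equations (\ref{eq:bound}), (\ref{eq:conv}) and (\ref{eq:two}) give $\|x^{\rm mid}\|^2\le c\,\tau_0^{1-d/2}$. By eqs.~(\ref{eq:noise}) and (\ref{eq:old}), $x^{\rm old}-h(t)\rme^{-\lambda t/\eta}\zeta_{\tau_0}$ tends to zero in norm, where
\begin{equation}
\zeta_{\tau_0}=mZ_0(0)\,\dot x(0)-mZ_0'\,x(0)+\int_0^{\tau_0}\rmd s\;\frac{Z_0(s)}{h(s)}\,\xi(s)\;.
\end{equation}
Since $h^{-2}$ is integrable, $\zeta_{\tau_0}$ has a mean-square limit $\zeta$. Letting first $t$ and then $\tau_0$ tend to infinity, we find
\begin{equation}\label{eq:decomp}
\big\|\,x(t)-x^{\rm st}(t)-h(t)\,\rme^{-\lambda t/\eta}\,\zeta\,\big\|\to0\;.
\end{equation}
The last term has bounded norm and concentrates at $\lambda\to0$, where $x^{\rm st}$ has vanishing weight. Its scalar product with $x^{\rm st}(s)$ therefore tends to zero, uniformly in $s$. The constraint then gives
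\begin{equation}\label{eq:h}
h(t)^2\,\langle\zeta^2\rangle\,{\cal A}(2t)\to q\;.
\end{equation}
In particular $\langle\zeta^2\rangle>0$, and $h$ grows as a constant times $t^{d/4}$. The scalar product at two times is
\begin{equation}
C(t,t')=C_{\rm st}(t-t')+q\,\frac{{\cal A}(t+t')}{\sqrt{{\cal A}(2t){\cal A}(2t')}}+o(1)\;,
\end{equation}
uniformly in $t\ge t'$ as $t'\to\infty$. This completes the proof of eq.~(\ref{eq:main}).

For the ferromagnet we may insert $\rme^{\rmi{\bf k}\cdot{\bf y}}$ in the mode average, because eq.~(\ref{eq:decomp}) holds in norm. At distance $\bf y$ the aging term acquires the factor $\exp[-\eta{\bf y}^2/4J(t+t')]$. The coherence length thus grows as $\sqrt{Jt/\eta}$, with an amplitude that depends neither on $\Gamma$ nor on the noise.

\subsubsection{Linear response}

Average eq.~(\ref{eq:slow}) at $s=t'$, using $\lambda(t-t')$ as integration variable and eq.~(\ref{eq:bound}) for domination. This gives $R(t,t')\simeq{\cal A}(t-t')\,h(t)/[\eta\,h(t')]$, which is eq.~(\ref{eq:resp}) by eq.~(\ref{eq:h}). Equations (\ref{eq:bound}) and (\ref{eq:two}) also give
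\begin{equation}\label{eq:tail}
\limsup_{t\to\infty}\int_0^{t-\tau_0}\rmd s\;|R(t,s)|\le c\,\tau_0^{1-d/2}\;.
\end{equation}
The aging regime does not contribute to the integrated response, so its effective temperature is infinite.

\subsubsection{The Edwards-Anderson parameter}

For the spin glass, eq.~(\ref{eq:q}) is to be evaluated with
\begin{equation}
R_c=\frac{2J+\ell-\sqrt{\ell(\ell+4J)}}{2J^2}\;,\qquad\frac2\pi\int_0^\infty\frac{\rmd\omega}{\omega}\,\im R_c=\frac1J\;,
\label{eq:sumrule}
\end{equation}
on the branch that vanishes at large $\ell$. At $V=0$ it reduces to the matching condition of Ref.~\cite{RC}. For the flat band, $\ell$ is independent of $T$ and $V$, and
\begin{equation}
\omega F(\omega)=\tfrac12\big[\phi(eV+\hbar\omega)+\phi(eV-\hbar\omega)\big]\;,\qquad\phi(E)=E\coth\frac{E}{2T}\;.
\end{equation}
The low-frequency temperature of Ref.~\cite{ABC} is $T^*=\phi(eV)/2$. Therefore
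\begin{equation}
q=1-\frac{T^*}{J}-\frac1\pi\int_0^\infty\frac{\rmd\omega}{\omega}\,\big[\omega F(\omega)-2T^*\big]\,\im R_c(\omega)\;.
\end{equation}
The integral is positive because $\phi$ is convex. The white-noise value $1-T^*/J$ is thus a strict overestimate for every $\Gamma>0$.

At $T=0$ and $V>0$ we have $F=\max(\hbar,eV/\omega)$ for $\omega>0$. Using $\im R_c\simeq\sqrt{\eta\omega/2J^3}$ at low frequency,
\begin{equation}\label{eq:qV}
q(0)-q(V)=\frac1\pi\int_0^{eV/\hbar}\rmd\omega\,\Big(\frac{eV}{\omega}-\hbar\Big)\im R_c\;\simeq\;\frac{4}{3\pi}\sqrt{\frac{\eta}{2\hbar}}\,\Big(\frac{eV}{J}\Big)^{3/2}\quad(V\to0)\;.
\end{equation}

\section{The current}

We consider the Gaussian and flat bands and set $D=W_{RL}-W_{LR}$. In our notation, the general formula of Ref.~\cite{ABC} for the current reads
\begin{equation}
I(t)=-\frac{eMN}{\hbar}\int_0^t\rmd\tau\;\big[C(t,t-\tau)\,\Pi^R(\tau)+R(t,t-\tau)\,\Pi^K(\tau)\big]\;,
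\end{equation}
with $\Pi^R=\frac2\pi\int\rmd\omega\,D\cos\omega\tau$ and $\Pi^K=-\frac\hbar\pi\int\rmd\omega\,D\sin\omega\tau$.

The even part of $D$ is that of the function $Y$ in eq.~(\ref{eq:Y}), so $\Pi^R$ is integrable. Since $|C|\le1$, we may replace $C$ by $q_{\rm EA}+C_{\rm st}(\tau)$ in the limit. We may also replace $R$ by $R_{\rm st}$. For $q>0$ this follows from eq.~(\ref{eq:tail}), because $\Pi^K$ is bounded. For $q\le0$, eqs.~(\ref{eq:noise}) and (\ref{eq:qness}) show that the Fourier transform of $R(t,t-\tau)$ converges to $R_{\rm st}(\omega)$ in $L^2(S\,\rmd\omega)$, which suffices because $|D|\le S/\hbar$. Hence
\begin{equation}\label{eq:I}
I^\infty=-\frac{eMN}{\hbar}\left[2\,q_{\rm EA}D(0)+\int_{-\infty}^\infty\frac{\rmd\omega}{\pi}\;D(\omega)\,\big[F(\omega)-\hbar\big]\,\im R_{\rm st}(\omega)\right]\;.
\end{equation}
The two terms are elastic and inelastic contributions, as in the theory of tunneling in a fluctuating environment~\cite{IN}.

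\paragraph{Linear conductance.}
For the flat band at $T=0$ and $V>0$, only $|\hbar\omega|<eV$ contributes, and there $D=\eta\chi(\omega)(eV+\hbar\omega)/2\hbar$. With ${\cal G}_0=MNe^2\eta/\hbar^2$,
\begin{equation}
\frac{|I^\infty|}{{\cal G}_0V}=q_{\rm EA}(V)+\frac{eV}{\pi}\int_0^{eV/\hbar}\frac{\rmd\omega}{\omega}\;\chi(\omega)\Big[1-\Big(\frac{\hbar\omega}{eV}\Big)^2\Big]\im R_{\rm st}(\omega)\;.
\end{equation}
For the spin glass, $\frac2\pi\int_0^\infty\rmd\omega\,\im R_{\rm st}/\omega=R_{\rm st}(\omega=0)\le1/J$, so the second term lies between $0$ and $eV/2J$. By eqs.~(\ref{eq:sumrule}) and (\ref{eq:qV}), so does $q_{\rm EA}(0)-q_{\rm EA}(V)$. We conclude that, for all $\Gamma$ and $V>0$,
\begin{equation}
\left|\,\frac{|I^\infty|}{{\cal G}_0V}-q_{\rm EA}(T=V=0)\,\right|\le\frac{eV}{2J}\;.
\end{equation}
The zero-temperature linear conductance is ${\cal G}_0\,q_{\rm EA}$. It is finite in the coarsening phase and vanishes in the quantum disordered phase.

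Reference~\cite{ABC} obtained ${\cal G}_0$ in both phases and concluded that the current cannot distinguish them. The difference comes from a term proportional to $\int_0^t\rmd\tau\,R(t,t-\tau)/\tau$, which was taken there to vanish at long times. Its stationary value is $\int_0^\infty\rmd\omega\,\im R_{\rm st}$, which equals $\pi(1-q_{\rm EA})/\hbar$ at $T=V=0$.

\section{Conclusions and discussion}

We derived the long-time dynamics of voltage-biased quantum rotors from their full large-$M$ equations. The sign of the number $q$ in eq.~(\ref{eq:q}) decides between a unique steady state and coarsening. When positive, $q$ is the Edwards-Anderson parameter, and it is the only way in which inertia, memory and noise enter the aging part of the self correlation. Zero temperature is no exception. At $V=0$ the stationary part obeys the quantum FDT, whereas the overdamped model of Ref.~\cite{WHG} reaches a non-equilibrium stationary state.

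Detailed balance is replaced in the proof by the monotonicity of the distribution function. Without it, $q$ no longer determines which stationary solutions exist. To see this, start from $q>0$ and add to $S/2\pi$ narrow peaks at $\pm\omega_1$, of total weight $w$. In the narrow limit they raise $\Phi(0)$ by $O(w/\omega_1^4)$, while they raise $\Phi$ at $a=-{\rm Re}\,\ell(\omega_1)$ by at least $w/[\Lambda^2+\sigma(\omega_1)^2]$. Taking first $w$ and then $\omega_1$ large keeps $q>0$ and creates a positive root of $\Phi=1$. We have not determined the outcome of a quench in such a bath.

Our analysis has other limits. It inherits from Ref.~\cite{ABC} the large-$M$ limit and the second-order treatment of the leads. Condition (A1) excludes sharp band edges, such as those of the semi-circular density of states used in the numerical work of that reference. Finally, we obtain no rates of convergence, and hence do not describe aging on the critical manifold, which is a vanishing correction to eq.~(\ref{eq:main}).

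\appendix

\section{Limits of the Lagrange multiplier}\label{app:limit}

Let $r(t_n+u)\to\tilde r(u)$ locally uniformly, with $t_n\to\infty$. The function $\tilde r$ is real, bounded and Lipschitz. We prove that it is a non-negative constant.

\subsection{Constant limits are non-negative}\label{app:pos}

Suppose that $\tilde r$ is a constant $r_*$. Then $G_\lambda(t_n+\tau,t_n)\to R_{\lambda+r_*}(\tau)$. Equation~(\ref{eq:unc}) and the constraint give $\overline{|R_{\lambda+r_*}(\tau)|}\le2/\hbar$ for all $\tau$. For almost every $\lambda$, the Fourier integral of $R_{\lambda+r_*}$ thus converges absolutely in the open upper half-plane. By (P3), $\lambda+r_*\ge0$ for almost every $\lambda$, so $r_*\ge0$.

\subsection{The limit Green's function}

Let ${\cal K}=L^2\big((1+u^2)\rmd u\big)$, with dual ${\cal K}'=L^2\big(\rmd u/(1+u^2)\big)$. Let $\cal D$ be the space of functions $\int\rmd\omega\,\psi(\omega)\rme^{\rmi\omega u}$ with $\psi$ smooth and compactly supported in $(0,\infty)$. We call these frequencies positive. A tempered distribution $y$ has no negative frequencies when $\int vy=0$ for all $v\in\cal D$.

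Extend $x_\lambda$ and $G_\lambda$ by zero to negative times. The constraint, eq.~(\ref{eq:global}) and Fatou's lemma show that, for almost every $\lambda$,
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\int\rmd u\;\frac{\langle x_\lambda^2(t_n+u)\rangle}{1+u^2}<\infty\;,\qquad\liminf_{t\to\infty}E_\lambda(t)<\infty\;.
\end{equation}
Fix one such $\lambda>0$. By eq.~(\ref{eq:unc}), a subsequence of the kernels $G^{(n)}(u,s)=G_\lambda(t_n+u,t_n+s)$ is bounded in ${\cal K}'\otimes{\cal K}'$ and converges weakly. The limit defines a real bounded operator $\tilde G:{\cal K}\to{\cal K}'$. Write $\tilde{\cal L}={\cal L}+\lambda+\tilde r$, with the convolution now starting at $-\infty$. Then
\begin{equation}\label{eq:inverse}
\tilde{\cal L}\tilde Gf=f\quad(f\in{\cal K})\;,\qquad\tilde G\tilde{\cal L}w=w\quad(w\text{ a Schwartz function})\;.
\end{equation}
Indeed, for smooth compactly supported test functions and large $n$, the corresponding identities hold for $G^{(n)}$ and $r(t_n+u)$. They pass to the limit and extend by density.

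By the second bound in eq.~(\ref{eq:fatou}), $P^t_\lambda$ has a weak limit point $P$ as $t\to\infty$. It is locally square integrable on $(0,\infty)^2$ because $\sigma>0$. For $v,w\in\cal D$ with amplitudes $\psi_v,\psi_w$,
\begin{equation}
\int v\,G^{(n)}w=\iint\rmd\omega\,\rmd\omega'\;\psi_v(\omega)\psi_w(\omega')\,\rme^{-\rmi(\omega+\omega')t_n}P(\omega,\omega')\;\longrightarrow\;0
\end{equation}
by the Riemann-Lebesgue lemma. Thus $\tilde Gw$ has no negative frequencies for $w\in\cal D$. By complex conjugation, $\tilde Gw^*$ has no positive ones.

\subsection{The limit is constant}

Define $\varphi(w)=\int\tilde rw$ on $\cal D$. For $w\in\cal D$ put $f=\tilde{\cal L}w\in\cal K$, and let $f_\pm\in L^2$ be its positive and negative frequency parts. Since $({\cal L}+\lambda)w\in\cal D$, we have $\int f=\varphi(w)$ and $\int vf_-=\varphi(vw)$ for all $v\in\cal D$.

Suppose first that $\varphi(w)=0$. The Fourier transform of $f$ lies in the Sobolev space $H^1$ and vanishes at the origin. Hence $f_+$ and $f_-^*$ lie in the closure of $\cal D$ in $\cal K$. The function $\tilde Gf_-=w-\tilde Gf_+$ then has neither positive nor negative frequencies. It is a polynomial in ${\cal K}'$, and so a constant. Since $\cal L$ annihilates constants, eq.~(\ref{eq:inverse}) shows that $f_-$ is a multiple of the real function $\lambda+\tilde r$. Its power spectrum is both even and one-sided, so $f_-=0$. We have shown that
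\begin{equation}\label{eq:ideal}
\varphi(w)=0\quad\Longrightarrow\quad\varphi(vw)=0\ \text{ for all }v\in{\cal D}\;.
\end{equation}

Assume now that $\tilde r$ is not constant. Being real and bounded, it has non-zero frequencies of both signs, so $\varphi\ne0$. Products are dense in $\cal D$, as one sees by concentrating one amplitude near $\omega=0$. Hence $\varphi(v_0w_0)\ne0$ for some $v_0,w_0\in\cal D$. By eq.~(\ref{eq:ideal}), the linear form $w\mapsto\varphi(v_0w)$ is a non-zero multiple of $\varphi$. This form is continuous in $L^2$, because $\tilde rv_0\in L^2$.

It follows that the Fourier transform of $\tilde r$ agrees with an $L^2$ function away from the origin. Since $\tilde r$ is bounded, $\tilde r-r_*\in L^2$ for some constant $r_*$. Since it is Lipschitz, $\tilde r(u)\to r_*$ as $u\to\pm\infty$. By a diagonal argument $r_*$ is itself a limit of translates of $r$. Appendix~\ref{app:pos} then gives $\mu\equiv\lambda+r_*>0$.

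The first identity in eq.~(\ref{eq:inverse}) can now be written as
\begin{equation}
(1+{\cal V})\,\tilde Gf=R_\mu*f\;,\qquad{\cal V}y=R_\mu*[(\tilde r-r_*)y]\;.
\end{equation}
By (P1), convolution with $R_\mu$ is bounded on $L^2$ and on ${\cal K}'$. Cut the time axis at $\pm u_0$ with $u_0$ large. Causality makes $\cal V$ block triangular. Its two outer diagonal blocks have norm less than one, and the middle one is a Volterra operator on a finite interval. Thus $1+\cal V$ is invertible on both spaces, and $\tilde G$ extends to a bounded injective operator on $L^2$.

By density, this extension preserves the positive and negative frequency subspaces of $L^2$. For $w=w_0$, the identity $\tilde Gf_-=w_0-\tilde Gf_+$ therefore gives $f_-=0$. Then $\varphi(v_0w_0)=0$, which is a contradiction. Hence $\tilde r$ is constant.

\section{Green's function of the slow modes}\label{app:slow}

We prove eqs.~(\ref{eq:slow}) and (\ref{eq:bound}), assuming only that $r$ is continuous and tends to zero. Let $\varepsilon$ be small compared with the constants in (P2), and choose $t_0$ such that $|r|\le\varepsilon$ for $t\ge t_0$. For $0\le\lambda\le\varepsilon$ put $b_\lambda(t)=\lambda+r(\max(t,t_0))$. We omit the index $\lambda$ when possible.

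\subsection{Integral equation}

The function $x=G_\lambda(\cdot,s)$ satisfies $x(t)=R_0(t-s)-\int_s^t\rmd t'\,R_0(t-t')[\lambda+r(t')]x(t')$. Insert (P2) and call $y$ the part proportional to $1/\eta$. For $t\ge s_0\equiv\max(s,t_0)$,
\begin{equation}\label{eq:xy}
x(t)=y(t)+\psi(t)-\int_{s_0}^t\rmd t'\;k(t-t')\,b(t')\,x(t')\;,\qquad\eta\,\dot y=-b\,x\;.
\end{equation}
Here $\psi$ collects $k(t-s)$ and the memory of the interval $[s,s_0]$. Uniformly in $\lambda$ and $s$, $|\psi|\le c\,\rme^{-2\delta(t-s_0)}$ and $|y(s_0)|\le c$. For $s\ge t_0$ one has $y(s_0)=1/\eta$. The function $\partial_sG_\lambda(\cdot,0)$ satisfies a system of the same form, with $-\dot R_0$ as the source term.

\subsection{A special solution}

On the whole line, with $s_0=-\infty$ and $\psi=0$, we look for a solution $y_*=\exp(-\eta^{-1}\int_0^tbu)$, $x_*=uy_*$. This requires
\begin{equation}\label{eq:u}
u(t)=1-\int_{-\infty}^t\rmd t'\;K(t,t')\,u(t')\;,\qquad K(t,t')=k(t-t')\,b(t')\,\exp\Big(\frac1\eta\int_{t'}^tbu\Big)\;.
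\end{equation}
On the ball $\sup|u-1|\le1/2$ we have $|K|\le c\,|b(t')|\,\rme^{-3\delta(t-t')/2}$. In the supremum norm, the right-hand side has Lipschitz constant $O(\varepsilon)$ in $u$ and $O(1)$ in $b$. It therefore has a unique fixed point $u_\lambda$, and
\begin{equation}
\sup|u_\lambda-u_{\lambda'}|\le c\,|\lambda-\lambda'|\;,\qquad|u_\lambda(t)-1|\le c\int_0^\infty\rmd\tau\;\rme^{-\delta\tau}\,|b_\lambda(t-\tau)|\;.
\end{equation}
Define $h$ as $y_*$ at $\lambda=0$. Then $\dot h/h\to0$, and
\begin{equation}
y_*(t)=h(t)\exp\Big(-\frac\lambda\eta\int_0^t\kappa_\lambda\Big)\;,\qquad\kappa_\lambda=u_\lambda+b_0\,\frac{u_\lambda-u_0}{\lambda}\;.
\end{equation}
Thus $\kappa_\lambda=1+O(\varepsilon)$, and both $u_\lambda(t)$ and $\kappa_\lambda(t)$ tend to $1$ when $\lambda\to0$ and $t\to\infty$.

\subsection{The general solution}

In eq.~(\ref{eq:xy}) write $y=v\,y_*/y_*(s_0)$ and $x=(uv+p)\,y_*/y_*(s_0)$. Using eq.~(\ref{eq:u}), we obtain $\eta\dot v=-bp$ and
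\begin{align}
p(t)={}&\psi(t)\frac{y_*(s_0)}{y_*(t)}+v(t)\int_{-\infty}^{s_0}\rmd t'\,K(t,t')u(t')\nonumber\\
&+\int_{s_0}^t\rmd t'\,K(t,t')\big\{u(t')[v(t)-v(t')]-p(t')\big\}\;.\label{eq:p}
\end{align}
Let $p_{\max}$ be the maximum of $\rme^{\delta(t-s_0)}|p(t)|$ on a finite interval starting at $s_0$. For $t'\le t$ in this interval, $|v(t)-v(t')|\le c\,\varepsilon\,p_{\max}\rme^{-\delta(t'-s_0)}$. Equation~(\ref{eq:p}) then gives $p_{\max}\le c+c'\varepsilon\,p_{\max}$, where $c'$ depends only on the constants in (P2).

For small $\varepsilon$ it follows that $p$ and $v-v(\infty)$ are $O(\rme^{-\delta(t-s_0)})$, and that $|v(\infty)-y(s_0)|\le c\sup_{t\ge s_0}|b|$. This is eq.~(\ref{eq:slow}), with $Z_\lambda(s)=v(\infty)\,y_*(s)/y_*(s_0)$; the bounded range $s\le t\le t_0$ is absorbed in the error term. The amplitude is continuous in $\lambda$ as a uniform limit of continuous functions. It tends to $1/\eta$ when $\lambda\to0$ and $s\to\infty$.

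Equation~(\ref{eq:bound}) follows for $\lambda\le\varepsilon$. For $\lambda\ge\varepsilon$, apply Gronwall's lemma and (P1) to $G_\lambda=R_\lambda-R_\lambda*(rG_\lambda)$. This gives $|G_\lambda(t,s)|\le c\exp[-c'(t-s)+c\int_s^t|r|\,]$, and likewise for $\partial_sG_\lambda(t,0)$. Since $r\to0$ and $\dot h/h\to0$, eq.~(\ref{eq:bound}) holds for these modes too.

\begin{thebibliography}{99}

\bibitem{Bray} A. J. Bray, Adv. Phys. {\bf 43}, 357 (1994).

\bibitem{CD} L. F. Cugliandolo and D. S. Dean, J. Phys. A {\bf 28}, 4213 (1995).

\bibitem{GL} C. Godr\`eche and J.-M. Luck, J. Phys. A {\bf 33}, 9141 (2000).

\bibitem{BDG} G. Ben Arous, A. Dembo, and A. Guionnet, Probab. Theory Relat. Fields {\bf 120}, 1 (2001).

\bibitem{AB} A. Auffinger and R. Biswas, arXiv:2610.38230.

\bibitem{CL} L. F. Cugliandolo and G. S. Lozano, Phys. Rev. B {\bf 59}, 915 (1999).

\bibitem{RC} M. Rokni and P. Chandra, Phys. Rev. B {\bf 69}, 094403 (2004).

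\bibitem{GOS} P. Gagel, P. P. Orth, and J. Schmalian, Phys. Rev. B {\bf 92}, 115121 (2015).

\bibitem{LBD} J. Lang, M. Buchhold, and S. Diehl, arXiv:2310.06892.

\bibitem{WHG} S. Wald, M. Henkel, and A. Gambassi, arXiv:2106.08237.

\bibitem{ABC} C. Aron, G. Biroli, and L. F. Cugliandolo, {\it Coarsening of disordered quantum rotors under a bias voltage}, arXiv:1005.2414; see also Phys. Rev. Lett. {\bf 102}, 050404 (2009).

\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. {\bf 58}, 273 (1978).

\bibitem{BFH} E. G. Brown, N. Friis, and M. Huber, New J. Phys. {\bf 18}, 113028 (2016).\\
K. V. Hovhannisyan, F. Barra, and A. Imparato, arXiv:2001.07696.

\bibitem{KK} A. I. Komech and A. A. Komech, Arch. Ration. Mech. Anal. {\bf 185}, 105 (2007).

\bibitem{Driver} R. D. Driver, J. Differential Equations {\bf 21}, 148 (1976).

\bibitem{CaLe} A. O. Caldeira and A. J. Leggett, Physica A {\bf 121}, 587 (1983).

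\bibitem{Bhatia} R. Bhatia, {\it Matrix Analysis} (Springer, New York, 1997), Chap.~III.

\bibitem{IN} G.-L. Ingold and Yu. V. Nazarov, in {\it Single Charge Tunneling}, H. Grabert and M. H. Devoret eds. (Plenum, New York, 1992).

\end{thebibliography}
\end{document}
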